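\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Sharp constants in Calogero type bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laptev, Read and Schimmer bounded the number of negative eigenvalues of the planar Aharonov--Bohm operator by $C_\Psi\int V$ for potentials $V$ that are non-increasing along rays. We find the optimal constant $C_\Psi$ when the flux $\Psi$ lies within $1/25$ of an integer, and we determine it up to a factor $4$ for every other non-integer flux. We also solve their open problem on Calogero's bound for operator-valued potentials: the sharp constant is $2/\pi$, as in the scalar case. Finally, we lower their constants for the half-plane and for antisymmetric functions from $4.32$ and $5.43$ to $0.91$ and $0.66$.
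\end{abstract}
\maketitle

\section{Introduction and main results}

Let $N(H)$ denote the number of negative eigenvalues of an operator $H$. In dimension $d\ge3$, the Cwikel--Lieb--Rozenblum inequality \cite{Cw,L,R} bounds $N(-\Delta-V)$, for $V\ge0$, by a multiple of $\int V^{d/2}$. In lower dimensions arbitrarily weak potentials bind, so a bound of this form needs both a repulsive effect and a restriction on $V$. The classical example is due to Calogero \cite{C} and Cohn \cite{Co}. On $\R_+$ with a Dirichlet condition, every non-increasing $V\ge0$ satisfies
\begin{equation}\label{eq:Cal}
N\Big(-\frac{\mathrm d^2}{\mathrm dt^2}-V\Big)\le\frac2\pi\int_{\R_+}V(t)^{1/2}\dd t .
\end{equation}
Laptev, Read and Schimmer \cite{LRS} found three analogues of \eqref{eq:Cal} in two dimensions. The first concerns the half-plane $\R^2_+=\{x_1>0\}$, where they obtained the constant $4.32$. We improve it as follows.

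\begin{theorem}\label{th:half}
Let $0\le V\in L^1(\R^2_+)$ be non-increasing in $x_1$. Then, with a Dirichlet condition on $x_1=0$,
\[
N(-\Delta-V)\le0.91\int_{\R^2_+}V\dd x .
\]
The inequality fails with any constant smaller than $3/(4\pi)\approx0.239$.
\end{theorem}

The main result of \cite{LRS} concerns the Aharonov--Bohm operator $H_A=(-\ii\nabla+A)^2$ in $L^2(\R^2)$, where $A=\psi(\varphi)r^{-1}(\sin\varphi,-\cos\varphi)$ and the flux $\Psi=(2\pi)^{-1}\int_{\Sph^1}\psi$ is not an integer. We write
\[
\alpha=\dist(\Psi,\Z)\in(0,1/2].
\]
Balinsky, Evans and Lewis \cite{BEL} bounded $N(H_A-V)$ by the $L^1(r\dd r;L^\infty(\Sph^1))$-norm of $V$ and showed that the $L^1(\R^2)$-norm does not suffice in general. For radial potentials Laptev \cite{L2} found the sharp constant, which is $1/(4\pi\alpha)$ for small $\alpha$. By \cite[Theorem 2]{LRS},
\begin{equation}\label{eq:AB}
N(H_A-V)\le C_\Psi\int_{\R^2}V\dd x
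\end{equation}
for all $0\le V\in L^1(\R^2)$ that are non-increasing along every ray from the origin. The constant produced there grows like $\alpha^{-2}$. Frank, Laptev and Read \cite{FLR} later proved bounds by $\int V^{1+\beta/2}|x|^\beta$, $\beta>0$, with the optimal order in $\alpha$. Their constants diverge as $\beta\to0$, so they do not cover \eqref{eq:AB}.

From now on $C_\Psi$ is the optimal constant in \eqref{eq:AB}. Put
\[
k(x)=\sum_{n\in\Z}\frac{\e^{-|n+\alpha||x|}}{2|n+\alpha|},
\]
and let $\kappa=\kappa(\alpha)$ be the largest eigenvalue of the Hilbert--Schmidt operator
\[
f\mapsto\int_0^\infty k(\,\cdot-x)f(x)\,2\e^{-2x}\dd x\qquad\text{in }L^2(\R_+,2\e^{-2x}\dd x).
\]
The following is our main theorem.

\begin{theorem}\label{th:AB}
Let $\Psi\notin\Z$, and let $0\le V\in L^1(\R^2)$ be non-increasing along every ray from the origin.
\begin{enumerate}[(i)]
\item If $\alpha\le1/25$, then
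\[
N(H_A-V)\le\frac{\kappa(\alpha)}{2\pi}\int_{\R^2}V\dd x ,
\]
and this constant is sharp, that is, $C_\Psi=\kappa(\alpha)/(2\pi)$. As $\alpha\to0$,
\[
C_\Psi=\frac1{4\pi\alpha}+\frac5{8\pi}+O(\alpha).
\]
\item For every $\alpha\in(0,1/2]$,
\[
\frac1{4\pi\alpha}+\frac5{8\pi}\le\frac{\kappa(\alpha)}{2\pi}\le C_\Psi\le\frac1{10\alpha}+1.12 .
\]
\item For every $\alpha\in(0,1/2]$, the operator $H_A-V$ has no negative eigenvalue if $\int V\le2\pi/\kappa(\alpha)$. This threshold is optimal.
\end{enumerate}
\end{theorem}

\begin{remark}
The outer bounds in (ii) differ by a factor less than $4$. The constant in (i) is approached by potentials that concentrate on a segment ending at the origin and have a single bound state. One bound state also gives the sharp one-dimensional Lieb--Thirring constants for the exponents $1/2$ \cite{HLT} and $1$ \cite{RS}.
\end{remark}

\noindent{\it Open problem.} We expect that $C_\Psi=\kappa(\alpha)/(2\pi)$ for all $\alpha$. We have not proved this for $1/25<\alpha\le1/2$.

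\medskip
The third setting of \cite{LRS} is the Laplacian $H_{\mathrm{as}}$ on functions with $u(x_1,x_2)=-u(x_2,x_1)$, where the constant was $5.43$.

\begin{theorem}\label{th:as}
Let $0\le V\in L^1(\R^2)$ be non-increasing along every ray from the origin. Then $N(H_{\mathrm{as}}-V)\le0.66\int_{\R^2}V\dd x$.
\end{theorem}

For planar bounds without monotonicity, which involve Orlicz or weighted norms, see \cite{Sol,GN,Sh} and the references there.

All three proofs cut the domain into strips or annuli. Functions that vanish on the cuts are counted by the lifting argument of \cite{LW}, used as in \cite{LRS} together with the bound of \cite{HLT}. Functions that are harmonic between the cuts contribute an explicit trace. For the sharp constant we separate the lowest angular mode, as in \cite{Sol,BL}, and adapt the partition to the potential, in the spirit of \cite{W}. At each cut of this partition we impose a Dirichlet condition on the lowest mode only. This costs one dimension and outweighs the loss from decoupling the other modes.

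In the proofs, $N$ is the largest dimension of a space of test functions on which the quadratic form is negative definite. For $H_A$ the test functions are supported away from the origin. Applying our bounds to $(V-M)_+/\varepsilon$ with $M$ large shows that $V$ is infinitesimally form bounded. Hence $N$ counts the negative eigenvalues of the Friedrichs extension. By monotone convergence we may replace $V$ with $\min(V,M)\mathbf 1_{|x|<M}$. We therefore assume that $V$ is bounded, has bounded support, and is right-continuous in the monotone direction.

Section \ref{sec:op} proves \eqref{eq:Cal} for operator-valued potentials. Sections \ref{sec:half}--\ref{sec:as} prove the three theorems above.

\section{The sharp Calogero bound for 1D operators with operator-valued potentials}\label{sec:op}

The next theorem was proved in \cite{LRS} with the constant $8.63$, and the sharp constant was posed there as an open problem.

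\begin{theorem}\label{th:op}
Let $\V(t)$, $t>0$, be a non-increasing family of compact non-negative operators in a separable Hilbert space $\mathcal H$. Then, with a Dirichlet condition at $t=0$,
\[
N\Big(-\frac{\mathrm d^2}{\mathrm dt^2}\otimes\mathbb I-\V\Big)\le\frac2\pi\int_{\R_+}\Tr\V(t)^{1/2}\dd t .
\]
The constant is sharp.
\end{theorem}

The proof combines the phase argument behind \eqref{eq:Cal} with the classical matrix Pr\"ufer transformation \cite[Chapter 10]{At}.

\begin{proof}
Sharpness follows from the scalar potentials $\mathbf 1_{(0,\pi/2+\varepsilon)}$.

Suppose the form is negative definite on a finite-dimensional subspace of $C_0^\infty((0,L);\mathcal H)$. This persists when we compress $\V$ to a sufficiently large finite-dimensional subspace of $\mathcal H$, which does not increase $\Tr\V^{1/2}$. It also persists when we then replace $\V(t)$ by $\V(\varepsilon\lceil t/\varepsilon\rceil)+\varepsilon$ with $\varepsilon$ small. We may thus assume that $\V$ is a positive definite, non-increasing matrix step function on $(0,L)$. The square root is operator monotone, so $R=\V^{1/2}$ is non-increasing too.

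Let $Y''=-\V Y$, $Y(0)=0$, $Y'(0)=\mathbb I$. By the Morse index theorem, the Dirichlet problem on $(0,L)$ has $\sum_{0<t<L}\dim\ker Y(t)$ negative eigenvalues. The matrix $Y^*Y'$ is Hermitian. Hence
\[
Z_\pm=R^{-1/2}Y'\pm\ii R^{1/2}Y
\]
satisfy $Z_+^*Z_+=Z_-^*Z_->0$, and $S=Z_+Z_-^{-1}$ is unitary. Write $S=\e^{2\ii\Theta}$ with the spectrum of $\Theta$ in $[0,\pi)$. Then
\[
R^{1/2}Y=\sin\Theta\,\e^{\ii\Theta}Z_-,\qquad R^{-1/2}Y'=\cos\Theta\,\e^{\ii\Theta}Z_- .
\]
In particular $\dim\ker Y=\dim\ker\Theta$. For $0<\phi<\pi/2$, the matrix $Y^*Y'-\cot\phi\,Y^*RY$ is congruent to $\sin\Theta\sin(\phi-\Theta)$. So its negative eigenvalues are as many as the eigenvalues of $\Theta$ above $\phi$, and
\[
\Phi(t,R):=\Tr\min(\Theta,\pi/2)=\int_0^{\pi/2}N\big(Y^*Y'-\cot\phi\,Y^*RY\big)\dd\phi .
\]
Since $\cot\phi>0$, the quantity $\Phi(t,R)$ cannot increase when $R$ decreases.

Now let $R$ be constant on $(a,b)$. There $Z_\pm'=\pm\ii RZ_\pm$, so $S'=\ii(RS+SR)$. The analytic unitary family $S$ has analytic eigenvalues $\e^{2\ii\vartheta_j}$ and orthonormal eigenvectors $e_j$. They satisfy $\vartheta_j'=\langle e_j,Re_j\rangle>0$, and so $\sum_j\vartheta_j'=\Tr R$. The function
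\[
\vartheta\mapsto\frac\pi2\Big\lfloor\frac\vartheta\pi\Big\rfloor+\min\Big(\vartheta-\pi\Big\lfloor\frac\vartheta\pi\Big\rfloor,\frac\pi2\Big)
\]
is $1$-Lipschitz. Applying it to each $\vartheta_j$ gives
\[
\frac\pi2\sum_{a<t\le b}\dim\ker Y(t)+\Phi(b,R)-\Phi(a,R)\le(b-a)\Tr R .
\]
Sum over the steps of $\V$. Since $\Phi$ is non-negative, vanishes at $t=0$ and does not increase at the jumps of $R$, the theorem follows.
\end{proof}

\begin{remark}
The positive part of a non-increasing family of operators need not be non-increasing. For this reason we do not insert Theorem \ref{th:op} into the lifting argument, and the remaining sections are independent of it.
\end{remark}

\section{Proof of Theorem \ref{th:half}}\label{sec:half}

We use the inequality of Hundertmark, Lieb and Thomas \cite{HLT},
\[
\Tr\Big(-\frac{\mathrm d^2}{\mathrm dx^2}-v\Big)_-^{1/2}\le\frac12\int_\R v\dd x,\qquad0\le v\in L^1(\R).
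\]
An eigenvalue $-E$ lies below $-(\pi j/\delta)^2$ for at most $\delta\sqrt E/\pi$ integers $j\ge1$. Hence, for every $\delta>0$,
\begin{equation}\label{eq:HLT}
\sum_{j\ge1}N\Big(-\frac{\mathrm d^2}{\mathrm dx^2}+\frac{\pi^2j^2}{\delta^2}-v\Big)\le\frac\delta{2\pi}\int_\R v\dd x .
\end{equation}

\begin{lemma}\label{lem:split}
Let $K_1,K_2\ge0$ be compact. Assume that $\Tr K_1\le T$ and that $K_2$ has at most $B/\lambda$ eigenvalues above $\lambda$, for every $\lambda>0$. If $K_1+K_2$ has $n$ eigenvalues above $1$, then
\begin{align}
(1-\theta)n&\le T+B\log(1/\theta)&&\text{for }0<\theta<1,\label{eq:s1}\\
n+1&\le\tfrac32T+2.61B&&\text{if }n\ge2.\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
The $j$-th eigenvalue of $K_2$ is at most $B/j$. Let $0\le m<n$. The spectral subspace of $K_1+K_2$ for $(1,\infty)$ contains an $(n-m)$-dimensional subspace orthogonal to the first $m$ eigenvectors of $K_2$. Taking the trace over it gives
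\begin{equation}\label{eq:s0}
n-m\le T+B\sum_{j=m+1}^n\frac1j .
\end{equation}
For \eqref{eq:s1}, apply this to the direct sum of $M$ copies, which multiplies $n$, $T$ and $B$ by $M$. Take $m=\lceil\theta Mn\rceil$ and let $M\to\infty$.

For \eqref{eq:s2}, take $m=\lfloor(n-2)/3\rfloor$ and multiply \eqref{eq:s0} by $(n+1)/(n-m)\le3/2$. For $n=2,3,4$ the resulting coefficient of $B$ is at most $125/48<2.61$. For $n\ge5$ it is at most $\frac32\sum_{j=m+1}^{3m+4}j^{-1}$. This decreases in $m$ and is below $2.4$ for $m=1$.
\end{proof}

We always apply the lemma in the following way. Let $\D$ be the space of trial functions, normed by the kinetic energy, and let $E:\D\to L^2(V\dd x)$ be the embedding. Then $N$ is at most the number of eigenvalues of $EE^*$ above $1$. Let $P$ be the orthogonal projection in $\D$ onto the functions that vanish on a given family of cuts, and put
\[
K_1=E(1-P)E^*,\qquad K_2=EPE^*.
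\]
The range of $1-P$ consists of functions that are harmonic off the cuts. Its reproducing kernel is the difference of the Green functions without and with the cuts. If $\rho$ is the diagonal of this kernel, then $\Tr K_1=\int V\rho$.

For the half-plane, fix $\sigma\in[0,1)$ and cut along the lines $x_1=\ell_m=2^{m+\sigma}$, $m\in\Z$. In the strip $\ell_m<x_1<2\ell_m$ we have $V\le V(\ell_m,x_2)$. By separation of variables and \eqref{eq:HLT}, we may take
\[
B=\sum_{m\in\Z}\frac{\ell_m}{2\pi}\int_\R V(\ell_m,x_2)\dd x_2 .
\]
The average of $B$ over $\sigma$ is $(2\pi\log2)^{-1}\int V$.

Write $x_1=z\ell_m$ with $1<z<2$. Up to the factor $1/(2\pi)$, the regular parts of the Green functions of the half-plane and of the strip are $\log(2x_1)$ and $\log\big(\frac{2\ell_m}\pi\sin\pi(z-1)\big)$. Therefore
\[
2\pi\rho(x)=\log\frac{\pi z}{\sin\pi(z-1)} .
\]
For fixed $x_1$ and uniformly distributed $\sigma$, the variable $\log_2z$ is uniformly distributed in $(0,1)$. So the average of $2\pi\rho(x)$ is
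\[
\log(\sqrt2\pi)+\frac1{\log2}\int_0^1\frac{-\log\sin\pi y}{1+y}\dd y\le\log(\sqrt2\pi)+\frac34 .
\]
Here we symmetrised in $y\mapsto1-y$ and used $\frac1{1+y}+\frac1{2-y}\le\frac32$. Averaging \eqref{eq:s1} with $\theta=1/4$ gives
\[
N(-\Delta-V)\le\frac2{3\pi}\Big(\frac{11}4+\log(\sqrt2\pi)\Big)\int V\le0.91\int V .
\]

For the lower bound take $V=c\,\varepsilon^{-1}\mathbf 1_{(0,1)\times(0,\varepsilon)}$, so that $\int V=c$. For small $\varepsilon$ there is a negative eigenvalue as soon as $1/c$ is less than the norm of the operator in $L^2(0,1)$ with kernel $\frac1{2\pi}\log\frac{x+x'}{|x-x'|}$. The trial function $f(x)=x$ shows that this norm is at least $3/(4\pi)$.\qed

\section{Proof of Theorem \ref{th:AB}}\label{sec:AB}

\subsection{Reduction to segments}
By gauge transformations and complex conjugation, only $\alpha$ matters. Put $t=\log r$, $W=\e^{2t}V$ and $\nu_n=|n+\alpha|$, and write $u=\sum_nu_n(t)\e^{\ii n\varphi}$. The quadratic form becomes $2\pi(Q-\W)$, where
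\[
Q(u)=\sum_{n\in\Z}\int_\R\big(|u_n'|^2+\nu_n^2|u_n|^2\big)\dd t,\qquad
\W(u)=\frac1{2\pi}\int_{\R\times\Sph^1}W|u|^2\dd t\dd\varphi .
\]
Let $w_s(t)=2\e^{2(t-s)}\mathbf 1_{t<s}$, a probability density in $t$. The set $\{r:V(r,\varphi)>\lambda\}$ is an interval $(0,R(\lambda,\varphi))$. Let $\mu$ be the image of the measure $(4\pi)^{-1}R^2\dd\lambda\dd\varphi$ under $(\lambda,\varphi)\mapsto(\log R,\varphi)$. The layer cake formula gives
\begin{equation}\label{eq:mu}
\begin{gathered}
\W(u)=\int\!\!\int_\R w_s(t)|u(t,\varphi)|^2\dd t\dd\mu(s,\varphi),\\
\overline W(t):=\frac1{2\pi}\int_{\Sph^1}W(t,\varphi)\dd\varphi=\int w_s(t)\dd\mu,\qquad
|\mu|=\frac1{2\pi}\int_{\R^2}V\dd x .
\end{gathered}
\end{equation}

The Green function of $Q$ between two points of the same ray is $k(t-t')$. By duality, $\kappa$ is therefore the best constant in
\[
\int_\R w_s(t)|u(t,\varphi)|^2\dd t\le\kappa\,Q(u),
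\]
for any $s$ and $\varphi$. Hence $\W\le\kappa|\mu|Q$, which is the first claim of (iii).

Conversely, let $V$ be constant on the sector $\{r<1,\ 0<\varphi<\varepsilon\}$ and zero elsewhere, with $\int V=c>2\pi/\kappa$. As $\varepsilon\to0$, $\W(u)$ tends to $\frac c{2\pi}\int w_0(t)|u(t,0)|^2\dd t$ for each test function. So there is a negative eigenvalue for small $\varepsilon$. This completes (iii) and shows that $C_\Psi\ge\kappa/(2\pi)$.

The trial function $f=1$ in the definition of $\kappa$ gives
\begin{equation}\label{eq:kappa}
\kappa\ge\sum_{n\in\Z}\frac1{\nu_n(\nu_n+2)}
=\frac12\Big(\frac1\alpha+\frac1{1+\alpha}+\frac1{1-\alpha}+\frac1{2-\alpha}\Big)\ge\frac1{2\alpha}+\frac54 .
\end{equation}
The operator defining $\kappa$ is $1/(2\alpha)$ times the projection onto the constants, plus an operator whose Hilbert--Schmidt norm stays bounded as $\alpha\to0$. By second order perturbation theory, $\kappa$ exceeds the sum in \eqref{eq:kappa} by $O(\alpha)$. Thus $\kappa=\frac1{2\alpha}+\frac54+O(\alpha)$.

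\subsection{A bound for every flux}
For an interval $\omega$, let $g_n^\omega$ be the Dirichlet Green function of $-\mathrm d^2/\mathrm dt^2+\nu_n^2$ on $\omega$. Put
\[
q(\alpha)=\sum_{n\ge1}\frac{\alpha^2}{n(n^2-\alpha^2)}\le2\log2-1 .
\]

\begin{lemma}\label{lem:cell}
Let $\omega=(\tau,\tau+\delta)$ with $0<\delta\le1$.
\begin{enumerate}[(i)]
\item For $t\in\omega$,
\[
\sum_{n\in\Z}\Big(\frac1{2\nu_n}-g_n^\omega(t,t)\Big)\le\frac1{2\alpha}+q(\alpha)+\log\frac\pi\delta-\log\Big(2\sin\frac{\pi(t-\tau)}\delta\Big)+10^{-6}.
\]
\item For $\lambda>0$, the form $Q-\lambda^{-1}\W$ on $H_0^1(\omega\times\Sph^1)$ has at most $\lambda^{-1}\delta\,\e^{2\delta+\delta/(2\pi)}\,\overline W(\tau)$ negative eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\tau=0$ and put $\xi_j=\pi j/\delta$.

(i) The sum is the limit of $k(t-t')-\sum_ng_n^\omega(t,t')$ as $t'\to t$. Comparison with $\sum_{n\ge1}\e^{-n|x|}/n$ gives
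\[
k(x)=-\log|x|+\frac1{2\alpha}+q(\alpha)+o(1)\qquad\text{as }x\to0 .
\]
Expanding in sines and summing over $n$, we find
\[
\sum_ng_n^\omega(t,t')=\sum_{j\ge1}\frac2j\sin(\xi_jt)\sin(\xi_jt')\,\frac{\sinh2\pi\xi_j}{\cosh2\pi\xi_j-\cos2\pi\alpha}.
\]
The last fraction differs from $1$ by at most $3\e^{-2\pi^2j}$, so replacing it by $1$ causes an error below $10^{-6}$. The resulting series equals $-\log\big(\frac\pi\delta|t-t'|\big)+\log\big(2\sin\frac{\pi t}\delta\big)+o(1)$. This proves (i).

(ii) Let $h_\beta=(-\ii\,\mathrm d/\mathrm d\varphi+\beta)^2$ on $\Sph^1$. On $\omega$ we have $W\le\e^{2\delta}W(0,\cdot)$. Since $|\partial_x\log(x^2+\xi^2)|\le1/\xi$, we also have
\[
h_\beta+\xi_j^2\le\e^{\delta/(2\pi)}(h_\alpha+\xi_j^2)\qquad\text{for }|\beta-\alpha|\le\tfrac12 .
\]
Put $v=\lambda^{-1}\e^{2\delta+\delta/(2\pi)}W(0,\cdot)$. The number to be estimated is then at most $\sum_jN(h_\beta+\xi_j^2-v)$. By periodicity in $\beta$, this holds for all real $\beta$.

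Average over $\beta=0,\frac1M,\dots,\frac{M-1}M$. The direct sum of these operators $h_\beta-v$ is unitarily equivalent to $-\mathrm d^2/\mathrm d\varphi^2-v$ on a circle of length $2\pi M$. A Dirichlet condition at one point removes at most one eigenvalue for each $j$. Moreover, only the finitely many $j$ with $\xi_j^2<\sup v$ contribute. By \eqref{eq:HLT} for $v\mathbf 1_{(0,2\pi M)}$, the average is at most $\frac\delta{2\pi}\int_{\Sph^1}v+O(1/M)$. Let $M\to\infty$.
\end{proof}

Now cut the cylinder along the circles $t\in\sigma+\delta\Z$ and use Lemma \ref{lem:split} as in Section \ref{sec:half}. The trace of $K_1$ is $\int\overline W\rho\dd t$, where $\rho$ is the sum in Lemma \ref{lem:cell}(i), and $B$ is obtained by summing Lemma \ref{lem:cell}(ii) over the cells. Average over $\sigma\in[0,\delta)$, noting that $\log|2\sin|$ has mean zero. Then \eqref{eq:s1} gives
\[
(1-\theta)N(H_A-V)\le\Big(\frac1{2\alpha}+q(\alpha)+\log\frac\pi\delta+10^{-6}+\e^{2\delta+\delta/(2\pi)}\log\frac1\theta\Big)|\mu| .
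\]
For $\delta=\theta=1/5$ the bracket is at most $\frac1{2\alpha}+5.62$. Hence $C_\Psi\le\frac1{10\alpha}+1.12$, and (ii) is proved.

\subsection{The sharp bound}
Let $\alpha\le1/25$, so that $\kappa\ge13.75$ by \eqref{eq:kappa}. Let $F$ be a finite-dimensional space of test functions on which $Q-\W$ is negative definite. Choose $\tau_0$ and $L$ so that they are supported in $(\tau_0,L)\times\Sph^1$. We must show that $\dim F\le\kappa|\mu|$.

\medskip\noindent{\it Step 1. The partition.}
For $I=(a,b)$ let
\[
\D_I=\{u\in H^1(I\times\Sph^1):u_0(a)=u_0(b)=0\},
\]
and let $Q_I,\W_I$ be the forms restricted to $I\times\Sph^1$. Let $\lambda_I$ be the largest eigenvalue of $\W_I$ with respect to $Q_I$ on $\D_I$, and let $n_I$ be the number of eigenvalues above $1$. Rescaling $I$ to a fixed interval shows that $\lambda_I$ is continuous in $b$, because $W$ is bounded.

Suppose $a=\tau_j$ has been chosen. If $a\ge L$, stop. Otherwise:
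\begin{itemize}
\item if $\lambda_{(a,a+2)}>1$, put $\tau_{j+1}=a+2$ and call $(\tau_j,\tau_{j+1})$ \emph{heavy};
\item if not, and $\lambda_{(a,b)}=1$ for some $b\ge a+2$, put $\tau_{j+1}=b$ and call $(\tau_j,\tau_{j+1})$ \emph{light};
\item in the remaining case $\lambda_{(a,b)}<1$ for all $b\ge a+2$, and we stop.
\end{itemize}
This yields finitely many intervals $I$, each of length at least $2$.

Impose on $u\in F$ the conditions $u_0(\tau_j)=0$ for $j\ge1$, and $n_I$ orthogonality conditions on each heavy interval. Then $Q-\W$ is non-negative on each $I$ and also beyond the last cut. So $u=0$, and
\begin{equation}\label{eq:count}
\dim F\le\sum_I(n_I+1).
\end{equation}
We shall define functions $c_I(s)\ge0$ such that
\begin{equation}\label{eq:goal}
n_I+1\le\int c_I(s)\dd\mu\qquad\text{and}\qquad\sum_Ic_I(s)\le\kappa\quad\text{for all }s .
\end{equation}
Together with \eqref{eq:count}, this proves the theorem.

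\medskip\noindent{\it Step 2. The Green function of $\D_I$.}
Let $k^\perp$ be the series for $k$ without the term $n=0$. Since $\nu_n\ge0.96|n|$, we have $k^\perp(x)\le-\frac1{0.96}\log(1-\e^{-0.96|x|})$. Consequently
\begin{equation}\label{eq:num}
\|k^\perp\|_{L^2(\R)}^2\le\frac{4\zeta(3)}{0.96^3}<5.44,\qquad k^\perp(2)<0.166,\qquad k^\perp(4)<0.0227 .
\end{equation}
Also $k^\perp(x+h)\le\e^{-0.96h}k^\perp(x)$ for $x,h>0$.

On a ray, the Green function of $\D_I$ is
\[
k_I(t,t')=g_0^I(t,t')+k^\perp(t-t')+\Delta_I(t,t').
\]
Here $\Delta_I$ is the sum over $n\ne0$ of the differences between the Neumann Green functions on $I$ and the Green functions on $\R$. It is a positive semi-definite kernel. Put $D(t)=\Delta_I(t,t)$ for $t\in I$, and $D=0$ outside the intervals $I$. With $\ell=|I|$ and $y=y(t)=\dist(t,\{\tau_j\})$, the method of images gives
\[
D(t)=\sum_{m\ge0}\Big(k^\perp(2y+2m\ell)+k^\perp(2\ell-2y+2m\ell)+2k^\perp(2\ell+2m\ell)\Big).
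\]
Since $\ell\ge\max(2,2y)$, it follows from \eqref{eq:num} that
\begin{equation}\label{eq:Dpt}
D\le k^\perp(2y)+0.26\qquad\text{and}\qquad D\le4.1\,k^\perp(2y).
\end{equation}

For $0<r\le1$, the function $f(s)=\int_{\{y<r\}}w_s\dd t$ solves $f'=2(\mathbf 1_{\{y<r\}}-f)$. It is therefore largest at one of the points $\tau_j+r$, and so $f\le(1-\e^{-4r})/(1-\e^{-4})$. This bound is trivial for $r>1$. By the layer cake formula,
\begin{align*}
\int_\R w_s\,k^\perp(2y)\dd t&\le\frac1{1-\e^{-4}}\int_0^\infty4\e^{-4r}k^\perp(2r)\dd r\\
&=\frac1{1-\e^{-4}}\Big(\frac1{1-\alpha^2}+\frac2{4-\alpha^2}\Big)<1.53 .
\end{align*}
With \eqref{eq:Dpt} we conclude that
\begin{equation}\label{eq:D}
\int_\R w_sD\dd t\le1.79\qquad\text{for all }s .
\end{equation}

\medskip\noindent{\it Step 3. The functions $c_I$.}
For $I=(a,b)$ write $p=\int_Iw_s\dd t$, and let $\chi=1$ if $s\in I$ and $\chi=0$ otherwise. Call the pair $(I,s)$ \emph{exceptional} if $I$ is light and $a+\frac12<s<b$. We define $c_I$ so that the first inequality in \eqref{eq:goal} holds and, for all other pairs,
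\begin{equation}\label{eq:charge}
c_I(s)\le2\int_Iw_sD\dd t+8.7\,p+1.42\,\chi .
\end{equation}

\emph{Case $n_I\le1$.} Let $\gamma_I(s)$ be the norm of the operator with kernel $k_I$ in $L^2(I,w_s\dd t)$. This is the best constant in $\int_Iw_s|u(t,\varphi)|^2\dd t\le\gamma_I(s)Q_I(u)$ on $\D_I$. By \eqref{eq:mu},
\[
1\le\lambda_I\le\int\gamma_I(s)\dd\mu .
\]
So we may take $c_I=(n_I+1)\gamma_I$.

Estimate $g_0^I$ and $\Delta_I$ by their traces, and $k^\perp$ by its Hilbert--Schmidt norm. By \eqref{eq:num},
\begin{equation}\label{eq:gamma}
\gamma_I(s)\le\int_Iw_s(t)\big(g_0^I(t,t)+D(t)\big)\dd t+\Big(5.44\,p\,\sup_Iw_s\Big)^{1/2}.
\end{equation}
We have $g_0^I(t,t)\le(t-a)(b-t)/(b-a)$. Hence $\int_Iw_s\,g_0^I(t,t)\dd t\le p/2$ if $|I|=2$, if $s\le a+\frac12$, or if $s\ge b$. These cases cover all pairs that are not exceptional.

If $s\ge b$, then $\sup_Iw_s\le2.04\,p$, and twice the last term in \eqref{eq:gamma} is at most $7.7\,p$. If $s\in I$, then $\sup_Iw_s=2$, and twice that term is
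\[
2\sqrt{10.88\,p}\le7.7\,p+1.42 .
\]
If $s\le a$, then $\gamma_I(s)=0$. This proves \eqref{eq:charge}.

\emph{Case $n_I\ge2$.} Here $|I|=2$. Cut $I$ into $16$ cells of length $\delta=1/8$ and apply Lemma \ref{lem:split} in $\D_I$. We have $\Tr K_1=\int_I\overline W\rho\dd t$, where on each cell $\omega$
\[
\rho(t)=g_0^I(t,t)-\frac1{2\alpha}+D(t)+\sum_{n\in\Z}\Big(\frac1{2\nu_n}-g_n^\omega(t,t)\Big).
\]
By Lemma \ref{lem:cell}(i), $g_0^I(t,t)\le\frac12$ and $q(\alpha)<0.002$,
\[
\rho(t)\le D(t)+3.7262-\log|2\sin8\pi(t-a)| .
\]
The last term has the primitive $\frac1{16\pi}\sum_{j\ge1}j^{-2}\sin16\pi j(t-a)$. This vanishes at $a$ and $b$ and is bounded by $\pi/96$. Integrating by parts, the last term contributes at most $\frac\pi{48}(p+\chi)$ to $\int_Iw_s\rho$. By \eqref{eq:mu} we may therefore take $T=\int T(s)\dd\mu$ with
\[
T(s)=\int_Iw_sD\dd t+3.792\,p+0.066\,\chi .
\]
By Lemma \ref{lem:cell}(ii) we may take $B=\int B(s)\dd\mu$ with
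\begin{align*}
B(s)&=\delta\,\e^{2\delta+\delta/(2\pi)}\sum_{i=0}^{15}w_s(a+i\delta)\\
&\le\frac{2\delta\,\e^{\delta/(2\pi)}}{1-\e^{-2\delta}}\big(p+(\e^{2\delta}-1)\chi\big)\le1.153\,p+0.328\,\chi .
\end{align*}
By \eqref{eq:s2}, the function $c_I(s)=\frac32T(s)+2.61B(s)$ satisfies the first inequality in \eqref{eq:goal}. It also satisfies \eqref{eq:charge}, since $\frac32\cdot3.792+2.61\cdot1.153<8.7$ and $\frac32\cdot0.066+2.61\cdot0.328<1$.

\medskip\noindent{\it Step 4. Summation.}
Fix $s$. If no pair $(I,s)$ is exceptional, then \eqref{eq:charge} and \eqref{eq:D} give
\[
\sum_Ic_I(s)\le2\cdot1.79+8.7+1.42=13.7<\kappa .
\]

Now let $(I,s)$ be exceptional, with $I=(a,b)$. Put
\[
d=s-a>\tfrac12,\qquad d_*=\min(s-a,b-s),\qquad\eta=\e^{-2\alpha d_*}.
\]
Intervals to the right of $I$ contribute nothing. On $(-\infty,a)$ we have $w_s=\e^{-2d}w_a$. By \eqref{eq:charge} and \eqref{eq:D}, the intervals to the left of $I$ contribute at most
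\begin{equation}\label{eq:tail}
12.3\,\e^{-2d}\le12.3\,\e^{-0.96}\e^{-2\alpha d}\le4.8\,\eta .
\end{equation}

It remains to bound $c_I(s)=\gamma_I(s)$. Let $g_0(t,t')=\e^{-\alpha|t-t'|}/(2\alpha)$. The kernel $g_0^I$ is pointwise bounded by the Dirichlet Green functions of $(a,\infty)$ and $(-\infty,b)$. These are
\[
g_0\cdot\big(1-\e^{-2\alpha(\min(t,t')-a)}\big)\qquad\text{and}\qquad g_0\cdot\big(1-\e^{-2\alpha(b-\max(t,t'))}\big).
\]
Use the first if $d_*=s-a$ and the second otherwise. In both cases we obtain, for $t,t'\in(a,s)$,
\[
g_0^I(t,t')\le(1-\eta)g_0(t,t')+\eta\min(s-t,s-t').
\]
Consequently
\[
0\le g_0^I+k^\perp\le(1-\eta)k+\eta\,k^\perp+\eta\min(s-t,s-t')
\]
pointwise, and the operator norms in $L^2(I,w_s\dd t)$ obey the same inequality. The norm of $k$ is at most $\kappa$. The norm of $k^\perp$ is at most $\sqrt{10.88}<3.3$. The kernel $\min(s-t,s-t')$ is positive semi-definite with trace at most $\frac12$. Adding the trace of $\Delta_I$, we arrive at
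\begin{equation}\label{eq:exc}
\gamma_I(s)\le(1-\eta)\kappa+3.8\,\eta+\int_Iw_sD\dd t .
\end{equation}

We claim that the last integral is at most $2.2\,\eta$. For $d_*\le2$ this follows from \eqref{eq:D}, since $\eta\ge\e^{-0.16}$. For $d_*\ge2$, split the integral at $t=s-d_*/2$. Use \eqref{eq:D} on the left part. On the right part $y\ge d_*/2$, and we use the second bound in \eqref{eq:Dpt}. This gives
\[
\int_Iw_sD\dd t\le1.79\,\e^{-d_*}+4.1\,k^\perp(d_*)\le0.93\,\e^{-0.96(d_*-2)}\le2.2\,\eta .
\]
Combining the claim with \eqref{eq:tail} and \eqref{eq:exc} yields
\[
\sum_{I'}c_{I'}(s)\le\kappa-\eta(\kappa-10.8)\le\kappa .
\]
This establishes \eqref{eq:goal}. Hence $\dim F\le\kappa|\mu|=\frac\kappa{2\pi}\int V$, and (i) is proved.\qed

\section{Proof of Theorem \ref{th:as}}\label{sec:as}

Let $\Pi=\{x_1>x_2\}$ and
\[
\widetilde V(x)=\tfrac12\big(V(x_1,x_2)+V(x_2,x_1)\big)\mathbf 1_\Pi(x).
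\]
This potential is non-increasing along rays, and $\int\widetilde V=\frac12\int V$. An antisymmetric function $u$ vanishes on $\partial\Pi$, and its quadratic form equals $2\int_\Pi(|\nabla u|^2-\widetilde V|u|^2)\dd x$.

On the simply connected set $\Pi$, the Aharonov--Bohm potential with flux $1/2$ is a gradient. A gauge transformation followed by extension by zero therefore gives $N(H_{\mathrm{as}}-V)\le N(H_A-\widetilde V)$. By Theorem \ref{th:AB}(ii) with $\alpha=1/2$, the right side is at most $1.32\int\widetilde V=0.66\int V$.\qed

\end{document}
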